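\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\converges}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}

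\title[A short proof of the continuum limit of graph posteriors]{A Short Proof of the Continuum Limit of Posteriors in Graph Bayesian Inverse Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Bayesian recovery of the initial condition of the heat equation on an $m$-dimensional manifold that is known only through a random point cloud. Garc\'ia Trillos and Sanz-Alonso proved that the posteriors built from the graph Laplacian converge to the continuum posterior. We give a short proof that rests only on textbook facts. The graph Laplacian is extended to an operator on the manifold and trapped between two deterministic nonlocal Laplacians, and the two inequalities are inverted. Together with a crude Poincar\'e inequality, this gives the limits of the priors and the forward maps, and Bayes' formula then gives the limit of the posteriors. No $\Gamma$-convergence, spectral convergence theorem or optimal matching estimate is used. The original condition $s>2m$ on the regularity of the prior is relaxed to $s>m$.
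\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Aim and Relevance}
When the domain $\M$ of a differential equation is known only through samples $\x_1,\dots,\x_n$, a Bayesian inverse problem for the equation can still be posed on a graph with the samples as vertices. Garc\'ia Trillos and Sanz-Alonso \cite[Theorem 4.4]{GS} showed that this is consistent for the heat equation: as $n\to\infty$, the graph posteriors converge to the posterior obtained when $\M$ is known. The aim of this paper is to give a short and self-contained proof of their theorem.

The proof in \cite{GS} has two layers. The outer one passes from priors to posteriors by $\Gamma$-convergence of relative entropy functionals. The inner one matches the discrete and continuum priors and forward maps mode by mode. It draws on convergence of eigenvectors \cite{GTS18}, on eigenvalue error bounds for a growing part of the spectrum \cite{BIK}, \cite{GGHS}, and on $\infty$-transport estimates for empirical measures \cite{GGHS}. The outer layer can be replaced by a direct passage to the limit in Bayes' formula, as is customary in the approximation of inverse problems \cite{Stuart}, \cite{Kat}. The real difficulty is the inner layer. The later treatments that we know, for truncated priors \cite{GKSS}, for Mat\'ern fields \cite{SY} and for stochastic evolution equations \cite{vGLW}, also obtain it from spectral convergence theorems.

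Here the inner layer is proved from scratch, using two ideas. First, up to factors tending to one, the graph Laplacian extends to an operator on all of $L^2(\M)$ that lies between two deterministic nonlocal Laplacians. Inversion reverses operator inequalities, so its resolvent is squeezed to the limit in operator norm. Second, once norm convergence is known, the high frequencies of the prior need to be controlled only up to a constant. One Poincar\'e inequality provides this control, and also the compactness needed in the first step. No graph eigenvector is compared with a continuum eigenfunction, and the only exact constant comes from a Taylor expansion.

Several ingredients are borrowed. Comparing graph energies with nonlocal energies at slightly perturbed radii goes back to \cite{BIK} and \cite{GTS16}, and the smoothing in Lemma \ref{lem:nonlocal} is a crude form of the interpolation in \cite{BIK}. Perturbing the density to avoid optimal matching, as in Lemma \ref{lem:cells}, is taken from \cite{CGT}; see also \cite{CCS}, \cite{MP}. Eigenvalue bounds of the type \eqref{eq:eig} are known, see for instance \cite{GBT}. Norm resolvent convergence between different Hilbert spaces is developed in \cite{Post}, and lifted resolvents and a common white noise are used for point clouds in \cite{vGLW}. Our contribution is the short route through these ingredients, which bypasses spectral convergence theory.

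\subsection{Outline}
Section \ref{sec:setting} recalls the two inverse problems. Section \ref{sec:prelim} places them in one Hilbert space and relates its norm to the topology used in \cite{GS}. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}.

\subsection{Notation}
Let $\M\subset\R^d$ be a smooth, compact, connected submanifold without boundary, of dimension $m\ge1$. It has geodesic distance $d_\M$, normalized volume $\gamma$ and Laplace--Beltrami operator $\Delta$. The points $\x_1,\x_2,\dots$ are independent with law $\gamma$, and we set $\M_n=\{\x_1,\dots,\x_n\}$ and $\gamma_n=\frac1n\sum_{i\le n}\delta_{\x_i}$. The norms of $L^2(\gamma)$ and $L^2(\gamma_n)$ are $\|\cdot\|$ and $\|\cdot\|_n$, and likewise for inner products. For operators, $\|\cdot\|$ is the operator norm and $\le$ is the order of quadratic forms. Positive constants $c,C$ depend only on $\M$ and on the parameter $s$ below, and $a_n\ll b_n$ means $a_n/b_n\to0$.

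We use three classical facts about $\M$; see \cite{Chavel} for the first and the third.
\begin{itemize}
\item[(M1)] Uniformly in $x$, for small $r$ the map $\exp_x$ is a diffeomorphism from $\{|z|\le r\}$ onto the geodesic ball of radius $r$ about $x$, with Jacobian $1+O(|z|^2)$. In particular, this ball has measure between $cr^m$ and $Cr^m$. For smooth $f$, $\Delta f(x)$ is the Euclidean Laplacian of $f\circ\exp_x$ at $0$.
\item[(M2)] $|x-x'|\le d_\M(x,x')\le|x-x'|+C|x-x'|^2$. This holds because $\M$ is compact and embedded, and its unit speed geodesics have bounded acceleration in $\R^d$.
\item[(M3)] $L^2(\gamma)$ has an orthonormal basis of smooth functions $\psi_k$ with $-\Delta\psi_k=\lambda_k\psi_k$ and $0=\lambda_1<\lambda_2\le\cdots$, and $\sum_{k\ge2}\lambda_k^{-s/2}<\infty$ for $s>m$.
\end{itemize}

\section{Continuum and Graph Bayesian Inverse Problems}\label{sec:setting}
The setting is that of \cite{GS}. Fix $\alpha\ge0$, $s>m$, $\delta>0$ and data $y\in\R^p$. The negative log-density of the noise is a continuous function $\phi:\R^p\to\R$ that is bounded from below. Let $D_j$ be the part of $\M$ in the Euclidean ball of radius $\delta$ about $\x_j$, for $1\le j\le p$.

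\subsection{Continuum Bayesian Inverse Problem}
The problem on $\M$ consists of:
\begin{enumerate}
\item the \textbf{prior} $\bpi=N\bigl(0,(\alpha I-\Delta)^{-s/2}\bigr)$ on $L^2(\gamma)$;
\item the \textbf{forward map} $\F=e^{\Delta}$, which runs the heat equation for unit time;
\item the \textbf{observation map} $\O v=\bigl(\int_{D_j}v\,d\gamma\bigr)_{j=1}^p$.
\end{enumerate}
With $\G=\O\circ\F$, the posterior is the probability measure
\[
\bmu(du)\propto\exp\bigl(-\phi(y-\G u)\bigr)\,\bpi(du).
\]

\subsection{Graph Bayesian Inverse Problem}
Let $\alpha_m$ be the volume of the unit ball of $\R^m$. Given a connectivity rate $\veps_n>0$, define the weights
\begin{equation}\label{eq:weights}
W_n(\x_i,\x_j)=\frac{\kappa}{n\veps_n^{m+2}}\one\{|\x_i-\x_j|\le\veps_n\},\qquad \kappa=\frac{2(m+2)\vol(\M)}{\alpha_m}.
\end{equation}
The graph Laplacian $\Delta_nv(\x_i)=\sum_{j\le n}W_n(\x_i,\x_j)\bigl(v(\x_i)-v(\x_j)\bigr)$ is self-adjoint on $L^2(\gamma_n)$, with eigenvalues $0=\lambda_1^n\le\dots\le\lambda_n^n$. For $n\ge p$, the problem on $\M_n$ consists of:
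\begin{enumerate}
\item the \textbf{prior} $\bpi_n=N\bigl(0,(\alpha I+\Delta_n)^{-s/2}\bigr)$ on $L^2(\gamma_n)$;
\item the \textbf{forward map} $\F_n=e^{-\Delta_n}$;
\item the \textbf{observation map} $\O_nv=\bigl(\int_{D_j}v\,d\gamma_n\bigr)_{j=1}^p$.
\end{enumerate}
With $\G_n=\O_n\circ\F_n$, the graph posterior is the probability measure
\[
\bmu_n(du)\propto\exp\bigl(-\phi(y-\G_nu)\bigr)\,\bpi_n(du).
\]

\begin{remark}
We follow the conventions used in the proofs of \cite{GS}, which differ in two places from its displayed definitions. The graph covariance is printed there with exponent $-s$, but the proofs use $-s/2$. The weights are printed as \eqref{eq:weights} divided by $2n\vol(\M)$, but the proofs use $\lambda_k^n\to\lambda_k$, which requires the normalization \eqref{eq:weights}; compare \cite{SY}. Also, when $\alpha=0$ the operators in the priors are not invertible. As usual, their negative powers are then defined to vanish on the kernel.
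\end{remark}

\section{Operator Formulation and Topology}\label{sec:prelim}
We embed $L^2(\gamma_n)$ isometrically in $L^2(\gamma)$ in Subsection \ref{ssec:lift}, and show in Subsection \ref{ssec:topology} that the embedding captures $TL^2$ convergence. Subsection \ref{ssec:operators} recalls the operator theory that we need. From now on we suppose that
\begin{equation}\label{eq:lower}
(\log n/n)^{1/m}\ll\veps_n\ll1,\qquad\text{so that}\qquad \tau_n:=\Bigl(\frac{\log n}{n\veps_n^m}\Bigr)^{1/(m+3)}\to0.
\end{equation}

\subsection{The Operator Formulation}\label{ssec:lift}
The embedding is built by counting points in small cells.

\begin{lemma}\label{lem:cells}
With probability one, for all large $n$ there are Borel maps $T_n:\M\to\M_n$ and $\rho_n:\M\to(0,\infty)$ such that $T_{n\sharp}(\rho_n\gamma)=\gamma_n$ and, for all $x\in\M$,
\[
d_\M(x,T_nx)\le\tau_n\veps_n,\qquad|\rho_n(x)-1|\le\tau_n.
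\]
\end{lemma}

\begin{proof}
Put $h=\tau_n\veps_n$, so that $n\tau_n^2h^m=\tau_n^{-1}\log n$. Partition $\M$ into the Voronoi cells of a deterministic maximal $h/2$-separated set. Each cell $V$ has diameter at most $h$ and contains an open ball of radius $h/4$. Hence $\gamma(V)\ge ch^m$, and for large $n$ there are at most $n$ cells. Chernoff's bound for the binomial distribution gives
\[
\mathbb{P}\bigl(|\gamma_n(V)-\gamma(V)|>\tau_n\gamma(V)\bigr)\le2e^{-n\tau_n^2\gamma(V)/3}\le2n^{-c/\tau_n}.
\]
By a union bound and the Borel--Cantelli lemma, almost surely this event occurs for no cell once $n$ is large. Set $\rho_n=\gamma_n(V)/\gamma(V)$ on $V$. Split $V$ into $n\gamma_n(V)$ Borel sets of equal measure, and let $T_n$ send one of them to each sample point in $V$. Each of these sets has mass $1/n$ under $\rho_n\gamma$.
\end{proof}

We fix a sample for which the lemma holds, take $n$ large, and define
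\[
U_n:L^2(\gamma_n)\to L^2(\gamma),\qquad U_nv=\sqrt{\rho_n}\;v\circ T_n.
\]
This is an isometry, so $U_n^*U_n=I$ and $P_n:=U_nU_n^*$ is the orthogonal projection onto its range. If $f$ is continuous on $\M$, and we also write $f$ for its restriction to $\M_n$, then $U_nf\to f$ uniformly. It follows that $P_n\to I$ strongly. Since $\int f\,d\gamma_n=\langle U_nf,U_n1\rangle$, it also follows that $\gamma_n\to\gamma$ weakly.

\subsection{Topology}\label{ssec:topology}
The space $TL^2$ of \cite{GTS16} consists of the pairs $(\theta,v)$, where $\theta$ is a Borel probability measure on $\M$ and $v\in L^2(\theta)$. Its metric is given by
\[
d_{TL^2}\bigl((\theta,v),(\theta',v')\bigr)^2=\inf_\omega\iint\Bigl(d_\M(x,x')^2+|v(x)-v'(x')|^2\Bigr)d\omega(x,x'),
\]
where $\omega$ ranges over the couplings of $\theta$ and $\theta'$. We write $v_n\converges{TL^2}v$ when $(\gamma_n,v_n)\to(\gamma,v)$. For probability measures $\bnu_n$ on $L^2(\gamma_n)$ and $\bnu$ on $L^2(\gamma)$ we write, as in \cite{GS}, $\bnu_n\converges{\P(TL^2)}\bnu$ when
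\[
\int H(\gamma_n,v)\,\bnu_n(dv)\to\int H(\gamma,v)\,\bnu(dv)\quad\text{for all bounded continuous }H:TL^2\to\R.
\]
The next statement is a variant of \cite[Proposition 3.12]{GTS16}.

\begin{proposition}\label{prop:TL}
$v_n\converges{TL^2}v$ if and only if $U_nv_n\to v$ in $L^2(\gamma)$.
\end{proposition}

\begin{proof}
Let $\omega_n$ be any couplings of $\gamma_n$ and $\gamma$ with $\iint d_\M^2\,d\omega_n\to0$. Such couplings exist because $\gamma_n\to\gamma$ weakly on a compact metric space \cite[Theorem 6.9]{Villani}. For Lipschitz $f$, the triangle inequality shows that each of
\[
\Bigl(\iint|v_n(x)-v(x')|^2d\omega_n\Bigr)^{1/2}\qquad\text{and}\qquad\|U_nv_n-v\|
\]
differs from $\|v_n-f\|_n$ by at most $\|v-f\|+o(1)$. Lipschitz functions are dense in $L^2(\gamma)$, so the two displayed quantities differ by $o(1)$. This gives both implications.
\end{proof}

\subsection{Operator Convergence}\label{ssec:operators}
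We use three elementary facts about bounded self-adjoint operators on a Hilbert space.
\begin{itemize}
\item[(O1)] If $aI\le A\le B$ with $a>0$, then $B^{-1}\le A^{-1}$. This follows from the formula $\langle A^{-1}f,f\rangle=\sup_u\bigl(2\langle f,u\rangle-\langle Au,u\rangle\bigr)$.
\item[(O2)] If $0\le A_n\le I$ and $A_n\to A$ in norm, then $h(A_n)\to h(A)$ in norm for every $h\in C[0,1]$. This is clear for polynomials, and follows in general from Weierstrass' theorem.
\item[(O3)] The singular values of a compact operator are $\sigma_k(A)=\inf\{\|A-F\|:\rank F<k\}$, and its Hilbert--Schmidt norm is given by $\|A\|_\HS^2=\sum_k\sigma_k(A)^2$. Since rank is subadditive, $\sigma_{2k}(A-B)\le\sigma_{2k-1}(A-B)\le\sigma_k(A)+\sigma_k(B)$ (Ky Fan's inequality).
\end{itemize}

\section{Main Results}\label{sec:main}

\begin{assumption}\label{ass}
The parameters satisfy $s>m$ and
\[
\Bigl(\frac{\log n}{n}\Bigr)^{1/m}\ll\veps_n\ll\frac1{n^{1/s}}.
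\]
\end{assumption}

This is implied by \cite[Assumption 4.1]{GS}, which requires $s>2m$ and, for $m=2$, a larger power of the logarithm. The first theorem treats the three ingredients of the inverse problem separately, and contains \cite[Theorem 4.2]{GS}.

\begin{theorem}\label{thm:blocks}
Under Assumption \ref{ass}, the following hold for almost every sample $(\x_i)_{i\ge1}$.
\begin{enumerate}
\item (Priors.) There are $X_n\sim\bpi_n$ and $X\sim\bpi$ on a common probability space such that $\E\|U_nX_n-X\|^2\to0$. Consequently $\bpi_n\converges{\P(TL^2)}\bpi$.
\item (Forward maps.) $u_n\converges{TL^2}u$ implies $\F_nu_n\converges{TL^2}\F u$.
\item (Observation maps.) $v_n\converges{TL^2}v$ implies $\O_nv_n\to\O v$.
\end{enumerate}
\end{theorem}

The second theorem contains the main result of \cite{GS}, Theorem 4.4 there.

\begin{theorem}[Continuum limit of posteriors]\label{thm:main}
Under Assumption \ref{ass}, for almost every sample $(\x_i)_{i\ge1}$ and every $y\in\R^p$,
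\[
\bmu_n\converges{\P(TL^2)}\bmu\qquad\text{and}\qquad\F_{n\sharp}\bmu_n\converges{\P(TL^2)}\F_\sharp\bmu.
\]
\end{theorem}

\begin{remark}
The condition $s>m$ is already needed to define $\bpi$ on $L^2(\gamma)$. Apart from ensuring $\veps_n\to0$, the upper bound on $\veps_n$ enters only through the term $n\veps_n^s$ in \eqref{eq:HS}. Unlike \cite{SY}, we do not pursue rates of convergence.
\end{remark}

\section{Proofs of Main Results}\label{sec:proofs}
Subsection \ref{ssec:aux} compares $\Delta_n$ with $-\Delta$ by way of nonlocal operators. The theorems are deduced in Subsection \ref{ssec:proofs}.

\subsection{Auxiliary Results}\label{ssec:aux}
A bounded symmetric kernel $w\ge0$ on $\M\times\M$ defines a bounded self-adjoint operator $L[w]u(x)=\int w(x,x')\bigl(u(x)-u(x')\bigr)d\gamma(x')$ on $L^2(\gamma)$. Since
\[
\langle L[w]u,u\rangle=\frac12\iint w(x,x')\,|u(x)-u(x')|^2\,d\gamma(x)\,d\gamma(x'),
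\]
this operator is nonnegative and increases with $w$. Let $L_r$ be the one with kernel $\kappa r^{-m-2}\one\{d_\M\le r\}$, and put
\[
S_r=(I+L_r)^{-1},\qquad R=(I-\Delta)^{-1}.
\]
Let $Q_k$ be the orthogonal projection onto $\{\psi_1,\dots,\psi_{k-1}\}^\perp$. The following lemma does not involve the sample.

\begin{lemma}\label{lem:nonlocal}
For all small $r$, all $k\ge2$ and all $u\in L^2(\gamma)$,
\begin{equation}\label{eq:poincare}
\|Q_ku\|^2\le C\bigl(r^2+\lambda_k^{-1}\bigr)\langle L_ru,u\rangle.
\end{equation}
Moreover, $\|S_r-R\|\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$, and set
\[
q(x,x')=\frac{\chi(d_\M(x,x')/r)}{\int\chi(d_\M(x,\cdot)/r)\,d\gamma},\qquad\bar u(x)=\int q(x,x')u(x')\,d\gamma(x').
\]
By (M1), $q$ is smooth, its denominator is at least $cr^m$, and the gradient of the denominator is at most $Cr^{m-1}$. Thus $q+r|\nabla_xq|\le Cr^{-m}\one\{d_\M\le r\}$. Since $\int q\,d\gamma(x')=1$ and $\int\nabla_xq\,d\gamma(x')=0$,
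\[
|\bar u(x)-u(x)|+r|\nabla\bar u(x)|\le Cr^{-m}\int_{d_\M(x,x')\le r}|u(x')-u(x)|\,d\gamma(x').
\]
Squaring, applying the Cauchy--Schwarz inequality and integrating in $x$ gives
\[
\|\bar u-u\|^2+r^2\|\nabla\bar u\|^2\le Cr^2\langle L_ru,u\rangle.
\]
This proves \eqref{eq:poincare}, because $\|Q_ku\|\le\|u-\bar u\|+\|Q_k\bar u\|\le\|u-\bar u\|+\lambda_k^{-1/2}\|\nabla\bar u\|$.

Next let $f$ be smooth and $F=f\circ\exp_x$. By (M1) and Taylor's formula, uniformly in $x$,
\[
L_rf(x)=-\frac{2(m+2)}{\alpha_mr^{m+2}}\int_{|z|\le r}\Bigl(\nabla F(0)\cdot z+\tfrac12z\cdot\nabla^2F(0)z+O(|z|^3)\Bigr)dz=-\Delta f(x)+O(r).
\]
Here the linear term integrates to zero, and $\int_{|z|\le r}z_iz_j\,dz=\delta_{ij}\alpha_mr^{m+2}/(m+2)$. Hence, for each $j$,
\[
(S_r-R)\psi_j=(1+\lambda_j)^{-1}S_r(\lambda_j\psi_j-L_r\psi_j)\to0,
\]
so that $\|(S_r-R)(I-Q_k)\|\to0$ for each $k$. On the other hand $S_rL_rS_r\le I$, so \eqref{eq:poincare} gives $\|S_rQ_k\|^2=\|Q_kS_r\|^2\le C(r^2+\lambda_k^{-1})$, while $\|RQ_k\|\le\lambda_k^{-1}$. Therefore $\limsup_{r\to0}\|S_r-R\|\le C\lambda_k^{-1/2}$, and we let $k\to\infty$.
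\end{proof}

Both conclusions pass to the graph by monotonicity.

\begin{proposition}\label{prop:graph}
Assume \eqref{eq:lower} and fix a sample as in Lemma \ref{lem:cells}. For every continuous $g:[0,\infty)\to\R$ that vanishes at infinity,
\begin{equation}\label{eq:norm}
\|U_ng(\Delta_n)U_n^*-g(-\Delta)\|\to0.
\end{equation}
Moreover, for all large $n$ and all $2\le k\le n$, we have $\lambda_k^n>0$ and
\begin{equation}\label{eq:eig}
(\lambda_k^n)^{-1}\le C\bigl(\veps_n^2+\lambda_k^{-1}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $w_n(x,x')=nW_n(T_nx,T_nx')\rho_n(x)\rho_n(x')$. Since $T_{n\sharp}(\rho_n\gamma)=\gamma_n$,
\begin{equation}\label{eq:extend}
L[w_n](v\circ T_n)=\rho_n\,(\Delta_nv)\circ T_n,\qquad v\in L^2(\gamma_n).
\end{equation}
Put $r_n^-=(1-2\tau_n)\veps_n$ and $r_n^+=(1+2\tau_n+C\veps_n)\veps_n$. By (M2) and Lemma \ref{lem:cells},
\[
\one\{d_\M(x,x')\le r_n^-\}\le\one\{|T_nx-T_nx'|\le\veps_n\}\le\one\{d_\M(x,x')\le r_n^+\}.
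\]
The numbers $a_n^\pm=(1\pm\tau_n)^2(r_n^\pm/\veps_n)^{m+2}$ tend to $1$, and comparing kernels gives
\begin{equation}\label{eq:sandwich}
a_n^-L_{r_n^-}\le L[w_n]\le a_n^+L_{r_n^+}.
\end{equation}
Let $A_n=\rho_n+L[w_n]$, where $\rho_n$ acts by multiplication. As $a_n^-\le\rho_n\le a_n^+$, (O1) yields
\[
(a_n^+)^{-1}S_{r_n^+}\le A_n^{-1}\le(a_n^-)^{-1}S_{r_n^-}.
\]
Both bounds tend to $R$ in norm by Lemma \ref{lem:nonlocal}, and hence so does the self-adjoint operator $A_n^{-1}$.

By \eqref{eq:extend} we have $A_n(v\circ T_n)=\sqrt{\rho_n}\,U_n(I+\Delta_n)v$. Taking $v=(I+\Delta_n)^{-1}U_n^*f$ with $f\in L^2(\gamma)$ shows that
\[
R_n:=U_n(I+\Delta_n)^{-1}U_n^*=\sqrt{\rho_n}\,A_n^{-1}\sqrt{\rho_n}\,P_n.
\]
Since $\rho_n\to1$ uniformly, $\|R_n-RP_n\|\to0$. Also $\|R-RP_n\|=\|(I-P_n)R\|\to0$, because $R$ is compact and $P_n\to I$ strongly. Thus $R_n\to R$ in norm. Now \eqref{eq:norm} is (O2) for the function $h(t)=g(t^{-1}-1)$, $h(0)=0$, since $h(R_n)=U_ng(\Delta_n)U_n^*$ and $h(R)=g(-\Delta)$.

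It remains to prove \eqref{eq:eig}. By counting dimensions, the span of the first $k$ eigenvectors of $\Delta_n$ contains a unit vector $v$ such that $u=v\circ T_n$ is orthogonal to $\psi_1,\dots,\psi_{k-1}$. By \eqref{eq:poincare} with $r=r_n^-$ and by \eqref{eq:sandwich},
\[
1=\int\rho_nu^2\,d\gamma\le2\|Q_ku\|^2\le C\bigl(\veps_n^2+\lambda_k^{-1}\bigr)\langle L[w_n]u,u\rangle.
\]
By \eqref{eq:extend}, the last factor equals $\langle\Delta_nv,v\rangle_n$, which is at most $\lambda_k^n$.
\end{proof}

\subsection{Proof of Main Results}\label{ssec:proofs}
Proposition \ref{prop:TL} and parts (2) and (3) of Theorem \ref{thm:blocks} will also be used along subsequences, where they hold with the same proofs.

\subsubsection{Proof of Theorem \ref{thm:blocks}}
We treat the three parts in order.

\begin{proof}[Priors]
If $\alpha>0$, let $g(\lambda)=(\alpha+\lambda)^{-s/4}$. If $\alpha=0$, then \eqref{eq:eig} gives $c>0$ with $\min(\lambda_2,\lambda_2^n)\ge c$ for large $n$, and we take any continuous $g$ with $g(0)=0$ and $g(\lambda)=\lambda^{-s/4}$ for $\lambda\ge c$. In both cases $\bpi_n$ and $\bpi$ have covariances $g(\Delta_n)^2$ and $g(-\Delta)^2$.

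Put $B_n=U_ng(\Delta_n)U_n^*$ and $B=g(-\Delta)$. Discarding the first $k-1$ modes shows that $\sigma_k(B)\le\lambda_k^{-s/4}$ for $k\ge2$ and that $\sigma_k(B_n)\le(\lambda_k^n)^{-s/4}$ for $2\le k\le n$. For $k>n$ we have $\sigma_k(B_n)=0$. By (O3) and \eqref{eq:eig}, for every $l\ge1$,
\begin{equation}\label{eq:HS}
\begin{split}
\|B_n-B\|_\HS^2&\le2l\,\|B_n-B\|^2+2\sum_{k>l}\bigl(\sigma_k(B_n)+\sigma_k(B)\bigr)^2\\
&\le2l\,\|B_n-B\|^2+Cn\veps_n^s+C\sum_{k>l}\lambda_k^{-s/2}.
\end{split}
\end{equation}
As $n\to\infty$, the first two terms tend to zero by \eqref{eq:norm} and Assumption \ref{ass}. The third is small for large $l$ by (M3). Hence $\|B_n-B\|_\HS\to0$.

Let $\xi_1,\xi_2,\dots$ be independent standard normal variables, and define the mean square convergent series
\[
X_n=\sum_{k\ge1}\xi_k\,g(\Delta_n)U_n^*\psi_k,\qquad X=\sum_{k\ge1}\xi_kB\psi_k.
\]
These are centered Gaussian vectors with covariances $g(\Delta_n)U_n^*U_ng(\Delta_n)=g(\Delta_n)^2$ and $B^2$. So $X_n\sim\bpi_n$, $X\sim\bpi$, and
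\[
\E\|U_nX_n-X\|^2=\sum_{k\ge1}\|(B_n-B)\psi_k\|^2=\|B_n-B\|_\HS^2\to0.
\]
By Proposition \ref{prop:TL}, every subsequence therefore has a further subsequence along which
\begin{equation}\label{eq:as}
X_n\converges{TL^2}X\quad\text{almost surely}.
\end{equation}
Bounded convergence now gives $\bpi_n\converges{\P(TL^2)}\bpi$.
\end{proof}

\begin{proof}[Forward maps]
If $U_nu_n\to u$, then \eqref{eq:norm} with $g(\lambda)=e^{-\lambda}$ gives
\[
U_n\F_nu_n=\bigl(U_ne^{-\Delta_n}U_n^*\bigr)U_nu_n\to\F u.
\]
By Proposition \ref{prop:TL}, this is the claim.
\end{proof}

\begin{proof}[Observation maps]
Condition on $\x_1,\dots,\x_p$ and apply the strong law of large numbers to the remaining points. Almost surely $\O_n\psi_k\to\O\psi_k$ for all $k$, and hence $\O_nf\to\O f$ for every finite linear combination $f$ of the $\psi_k$. The maps $\O_n$ and $\O$ have norm at most $\sqrt p$. If $U_nv_n\to v$, then
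\[
|\O_nv_n-\O v|\le\sqrt p\,\|U_nv_n-U_nf\|+|\O_nf-\O f|+\sqrt p\,\|f-v\|\to2\sqrt p\,\|v-f\|,
\]
and the limit can be made arbitrarily small by the choice of $f$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:main}}
Fix a sample for which Theorem \ref{thm:blocks} holds. It is enough to prove that every subsequence has a further subsequence along which the conclusions hold, so we may assume \eqref{eq:as}. By parts (2) and (3) of Theorem \ref{thm:blocks}, almost surely $\F_nX_n\converges{TL^2}\F X$ and $\G_nX_n\to\G X$. Since $\phi$ is continuous,
\[
\ell_n:=e^{-\phi(y-\G_nX_n)}\to\ell:=e^{-\phi(y-\G X)}\quad\text{almost surely},
\]
and all these variables take values in $(0,e^{-\inf\phi}]$. For bounded continuous $H:TL^2\to\R$, bounded convergence gives
\[
\int H(\gamma_n,u)\,\bmu_n(du)=\frac{\E[H(\gamma_n,X_n)\,\ell_n]}{\E[\ell_n]}\to\frac{\E[H(\gamma,X)\,\ell]}{\E[\ell]}=\int H(\gamma,u)\,\bmu(du).
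\]
This is the first assertion. The same computation with $H(\gamma_n,\F_nX_n)$ and $H(\gamma,\F X)$ in the numerators gives the second. \qed

\end{document}
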